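# A short proof that the Ozsváth–Szabó spectral sequence is a link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin proved that the pages $E^k$, $k\ge 2$, of the spectral sequence from reduced Khovanov homology to the Heegaard Floer homology of the branched double cover are link invariants. We give a short proof that treats all Reidemeister moves at once. It rests on the surgery exact triangle, the fact that the Khovanov homology of an unlink lies in homological degree zero, and an elementary comparison of two filtrations on one complex.

## 1. Introduction

All coefficients are in $\mathbb F_2$. To a diagram $D$ of an oriented link $L$, together with some auxiliary choices, Ozsváth and Szabó [OS2] associate a complex $X(D)$ filtered by the homological degree $h$ of the cube of resolutions. Its spectral sequence $E^k(D)$ has $E^2(D)=\widetilde{Kh}(L)$ and converges to $\widehat{HF}(-\Sigma(L))$.

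**Theorem** (Baldwin [B]). *Let $D$ and $D'$ be diagrams of the same oriented link, with any auxiliary choices. Then $E^k(D)\cong E^k(D')$ as $h$-graded vector spaces for every $k\ge2$.*

The isomorphisms we construct commute with the differentials, and each induces the next.

### Previous proofs

Baldwin [B] treats the three Reidemeister moves separately. He uses the surgery exact triangle for the first and explicit cancellation for the second. For the third he inserts a six-crossing diagram of the trivial braid and performs a sequence of cancellations in the resulting cube of 64 complexes.

The most conceptual proof I know is due to Baldwin, Hedden and Lobb [BHL], who also prove functoriality. They construct filtered maps for 1-handle attachments and disjoint unions, and identify the induced maps on $E^2$ with Khovanov's. They then use movie moves, and the functoriality of Khovanov homology, to transfer each Reidemeister move to an unlink. Saltz [Sa] gives a chain-level refinement using Bar-Natan's cobordism category.

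For singular instanton homology, Kronheimer and Mrowka [KM] prove the analogous theorem by adding and dropping crossings. The intermediate objects are "pseudo-diagrams", whose filtrations must be corrected by self-intersection numbers of possibly nonorientable surfaces.

### What is new

The theorem is Baldwin's; the contribution here is the following proof. Suppose $D'$ is obtained from $D$ by any number of Reidemeister moves inside a disk in which $D$ has no crossings. Write the homological degree on $X(D')$ as $h=a+b$, where $a$ comes from the old crossings and $b$ from the new ones.

1. Resolving all the old crossings of $D'$ leaves an unlink, whose Khovanov homology lies in degree $b=0$. For purely algebraic reasons, the filtrations by $a+b$ and by $a$ therefore have the same spectral sequence from $E^2$ on.
2. By the surgery exact triangle, the filtration by $a$ has the same spectral sequence as $X(D)$.

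This removes the cancellations of [B], the handle maps, Künneth formula and movie moves of [BHL], and the corrected filtrations of [KM]. No map has to be identified with a Khovanov Reidemeister map, and the formulas for the Khovanov differential never appear.

Several ideas are borrowed. The reduction of the third move to the insertion of a trivial braid is Baldwin's. Forgetting crossings by the exact triangle comes from [OS2]; it is used for the first move in [B] and throughout [KM]. Unlinks play a central role in both [KM] and [BHL]. Lemma 1 adapts the classical truncation argument for double complexes.

Sections 3 and 4 contain the new proof. As in [B], we quote Roberts for independence of the Heegaard multi-diagram of a fixed framed link. Section 5 gives the standard argument for independence of analytic data, so that no result of [B] is assumed.

## 2. Conventions and quoted results

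### Filtered complexes

A *complex* is a finite-dimensional vector space $X$ with a chosen basis and an endomorphism $\partial$ with $\partial^2=0$. A *weight* is an integer function $w$ on the basis such that $w(y)\ge w(x)$ whenever $y$ appears in $\partial x$. The subcomplexes $\operatorname{span}\{w\ge p\}$ filter $X$. We write $E^k(X,w)$ for the resulting spectral sequence, graded by $p$. Its last page is the associated graded space of $H(X)$.

An *$E^k$-equivalence* is a filtered chain map that induces an isomorphism on $E^k$. By the usual comparison theorem, it induces graded isomorphisms on all later pages and an isomorphism on homology.

### The link surgeries complex

We recall the construction of [OS2, §4]. Let $\mathbb L$ be a framed $n$-component link in a closed oriented 3-manifold. Each component has three slopes, ordered $0<1<\infty$, where $\infty$ is the meridian.

Join the components to a point by arcs, forming a bouquet. A *multi-diagram* for $\mathbb L$ starts from a genus $g$ surface with a basepoint $z$ and curves $\alpha=\{\alpha_1,\dots,\alpha_g\}$ and $\beta_{n+1},\dots,\beta_g$ presenting the complement of the bouquet. For $I\in\{0,1,\infty\}^n$, the set $\eta(I)$ consists of a curve of slope $I_j$ for each $j\le n$, together with $\beta_{n+1},\dots,\beta_g$. Repeated curves are replaced by small Hamiltonian translates, and the multi-diagram is required to be admissible. Thus $(\alpha,\eta(I))$ presents the result of $I$-surgery. One also chooses *analytic data* for counting holomorphic polygons.

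A *box* is a subset $P\subset\{0,1,\infty\}^n$ that is a product of intervals. A *path* is a sequence $I^0<\dots<I^r$, with $r\ge 0$, in which each step raises one coordinate by one place. Put

$$X(P)=\bigoplus_{I\in P}\widehat{CF}(\alpha,\eta(I)),\qquad 
\partial x=\sum_{I=I^0<\dots<I^r} f(x\otimes\Theta\otimes\dots\otimes\Theta)$$

for $x\in\widehat{CF}(\alpha,\eta(I))$. The sum is over paths in $P$. The map $f$ counts rigid holomorphic polygons with $n_z=0$ and sides $\alpha,\eta(I^0),\dots,\eta(I^r)$. Each $\Theta$ is the top-degree generator for two consecutive sets $\eta$.

If some coordinates are fixed at $\infty$, the corresponding components are filled back in, and their meridians serve as additional $\beta$ curves. What remains is a multi-diagram for the sublink formed by the other components.

Now let $D$ be a diagram of $L$ with $n$ crossings, of which $n_-(D)$ are negative. At each crossing, a short arc joining the two strands lifts to a knot in $-\Sigma(L)$. These knots form a framed link $\mathbb L_D$, whose $0$- and $1$-surgeries cover the $0$- and $1$-resolutions of the crossings. By definition,

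$$X(D)=X(\{0,1\}^n),\qquad h=|I|-n_-(D),\qquad E^k(D)=E^k(X(D),h),$$

where $|I|=\sum_j I_j$. As in [B], this is the construction of [OS2] applied to the mirror image.

### Quoted results

Apart from Reidemeister's theorem and the foundations of polygon counting, we use five facts.

**(F1)** For every box $P$, we have $\partial^2=0$ on $X(P)$ [OS2, §4].

**(F2)** Call a box a *line* if one factor is $\{0,1,\infty\}$ and the others are points. If $P$ is a line, then $X(P)$ is acyclic. This is the chain-level surgery exact triangle, the one-component case in the proof of [OS2, Theorem 4.1].

**(F3)** The complex $(E^1(D),d^1)$ is isomorphic, vertex by vertex, to the reduced Khovanov complex of $D$ [OS2, Theorem 6.3 and its proof].

**(F4)** The reduced Khovanov homology of any diagram of an unlink is concentrated in homological degree $0$. This is clear for a crossingless diagram, and follows in general from the invariance of Khovanov homology [K1, K2].

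**(F5)** For a fixed framed link, changing the multi-diagram changes $(X(\{0,1\}^n),|I|)$ by a zigzag of $E^1$-equivalences [R, §7]; see also [GW, §3].

Lemma 4 below proves the statement of (F5) for a change of analytic data. Its proof does not depend on Sections 3 and 4.

## 3. Two filtrations on one complex

**Lemma 1.** *Let $a$ and $b$ be weights on a complex $X$, and let $X_i$ be the subquotient complex spanned by the basis elements with $a=i$. Suppose that every $E^2(X_i,b)$ is concentrated in degree $0$. Put $c=\min(b,0)$. Then the identity maps*

$$(X,\,a+b)\longleftarrow (X,\,a+c)\longrightarrow (X,\,a)$$

*are $E^2$-equivalences.*

*Proof.* The function $c$ is a weight. Both maps are filtered, since $c\le b$ and $c\le0$.

We first prove the statement for a single $Y=X_i$, that is, for the maps

$$(Y,b)\longleftarrow (Y,c)\longrightarrow (Y,0).\tag{1}$$

Let $C=(E^1(Y,b),d^1)$. By hypothesis its cohomology lies in degree $0$. Put $Z=\ker(C^0\to C^1)$.

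The subcomplex $Y^+=\operatorname{span}\{b\ge0\}$, filtered by $b$, has first page $C^0\to C^1\to\cdots$. Its second page is therefore $Z$, in degree $0$. So projection onto the quotient $b=0$ identifies $H(Y^+)$ with $Z$.

The weight $c$ has the same levels as $b$ in negative degrees, and its level $0$ is $Y^+$. Hence the map $E^1(Y,c)\to E^1(Y,b)$ is the inclusion

$$(\cdots\to C^{-2}\to C^{-1}\to Z\to0)\ \hookrightarrow\ C .$$

This is a quasi-isomorphism, so the left map of (1) is an $E^2$-equivalence.

In particular $E^2(Y,c)$ lies in degree $0$, and so does $E^2(Y,0)$. Both spectral sequences therefore stop at $E^2$, and both filtrations of $H(Y)$ have their only nonzero quotient in degree $0$. So the right map of (1) induces the identity of $H(Y)$ on $E^2$.

Now consider all of $X$, and let $e$ be any of the weights $b$, $c$, $0$. A component of $\partial$ that preserves $a+e$ must preserve both $a$ and $e$. Thus

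$$E^1(X,a+e)=\bigoplus_i E^1(X_i,e),$$

with the $i$th summand shifted in degree by $i$. The differential $d^1$ is the sum of the differentials of the summands and a term that raises $i$ by one.

Filter these three first pages by $i$. The maps between them respect this filtration. On the associated graded complexes they are the maps induced by (1), which are quasi-isomorphisms. By the comparison theorem, the maps between the first pages are themselves quasi-isomorphisms. $\square$

## 4. Proof of the theorem

Say that $D'$ is obtained from $D$ by an *insertion* if there is a disk containing no crossing of $D$, and $D'$ is obtained from $D$ by a sequence of Reidemeister moves and planar isotopies inside that disk.

**Lemma 2.** *Any two diagrams of an oriented link are related by planar isotopies, insertions, and inverses of insertions.*

*Proof.* The first two Reidemeister moves are insertions or their inverses. The third replaces a 3-braid word $w$ by another word $w'$ for the same braid; the orientations of the strands play no role. The words $w^{-1}w'$ and $ww^{-1}$ represent the trivial braid, so both arrows in

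$$w\ \longrightarrow\ w\,(w^{-1}w')=(ww^{-1})\,w'\ \longleftarrow\ w'$$

are insertions. $\square$

**Proposition 3.** *If $D'$ is obtained from $D$ by an insertion, then $(X(D'),h)$ and $(X(D),h)$ are connected by a zigzag of $E^2$-equivalences.*

*Proof.* List first the $m$ old crossings of $D'$, which lie outside the disk, and then the $s$ new ones. Put $t=n_-(D')-n_-(D)$. On the summand of $X(D')$ indexed by $(v,u)\in\{0,1\}^m\times\{0,1\}^s$, set

$$a=|v|-n_-(D),\qquad b=|u|-t .$$

Both are weights, and $h=a+b$.

*Step 1: replace $h$ by $a$.* Let $D_v$ and $D'_v$ be obtained by resolving the old crossings according to $v$. The diagram $D_v$ has no crossings, and the moves that turn $D$ into $D'$ also turn $D_v$ into $D'_v$. So $D'_v$ is a diagram of an unlink. Orient it arbitrarily.

A Reidemeister move changes $n_-$ by an amount that depends neither on the orientation nor on the rest of the diagram. Indeed, the sign of a kink is independent of orientation, a second move creates or destroys one crossing of each sign, and a third move preserves signs. Therefore

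$$n_-(D'_v)=n_-(D'_v)-n_-(D_v)=n_-(D')-n_-(D)=t .$$

Thus $b$ is exactly the homological degree in the Khovanov complex of $D'_v$.

A component of $\partial$ that preserves $a$ also preserves $v$. So, by (F3), the subquotient $X_i$ of $X(D')$ on which $a=i$ satisfies

$$E^2(X_i,b)=\bigoplus_{|v|=i+n_-(D)}\widetilde{Kh}(D'_v).$$

By (F4) this lies in degree $0$. Lemma 1 now connects $(X(D'),h)$ to $(X(D'),a)$ by $E^2$-equivalences.

*Step 2: forget the new crossings.* In the multi-diagram for $\mathbb L_{D'}$, consider the boxes

$$Q_j=\{0,1\}^{m+j}\times\{\infty\}^{s-j},\qquad 0\le j\le s .$$

The weight $a$ involves only the first $m$ coordinates, so it is defined on every $X(Q_j)$. Note that $X(Q_s)=X(D')$.

For $j\ge 1$, the union $Q_j\cup Q_{j-1}$ is a box whose $(m+j)$th factor is $\{0,1,\infty\}$. By (F1), its complex is the mapping cone of a filtered chain map

$$\varphi_j:(X(Q_j),a)\longrightarrow(X(Q_{j-1}),a).$$

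The cone of the associated graded map is $X(Q_j\cup Q_{j-1})$ with the $a$-preserving part of $\partial$. Filter this cone by the sum of the first $m+j-1$ coordinates. The graded pieces are direct sums of complexes of lines, which are acyclic by (F2). So this cone is acyclic, which means that $\varphi_j$ is an $E^1$-equivalence. Composing, we obtain an $E^1$-equivalence

$$(X(D'),a)\longrightarrow(X(Q_0),a).$$

The complex $X(Q_0)$ is the cube complex of the sublink of $\mathbb L_{D'}$ belonging to the old crossings. The moves from $D$ to $D'$ are realized by an isotopy of $S^3$ supported in a ball disjoint from those crossings. Its final map lifts to an orientation-preserving diffeomorphism of branched double covers, which carries $\mathbb L_D$, with its slopes, to this sublink.

Since $a=|v|-n_-(D)$, it follows that $(X(Q_0),a)$ is $(X(D),h)$ for one set of auxiliary choices. By (F5) and Lemma 4, it is connected by $E^1$-equivalences to the complex for any other choices. $\square$

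*Proof of the Theorem.* A planar isotopy does not change the framed link $\mathbb L_D\subset-\Sigma(L)$ up to diffeomorphism, nor does it change $n_-(D)$. So (F5) and Lemma 4 account for planar isotopies and for all auxiliary choices. By Lemma 2 and Proposition 3, the filtered complexes of any two diagrams of $L$ are connected by a zigzag of $E^2$-equivalences. These induce isomorphisms of $h$-graded spectral sequences from $E^2$ on. $\square$

## 5. Analytic data

This section concerns a fixed framed link, and I claim no novelty for it. The argument is the usual doubling trick, found in [Se, §10a] and, in this setting, in [B, §5].

Analytic data consist of a complex structure $\mathfrak j$ on the Heegaard surface and generic families $J$ of $\mathfrak j$-nearly-symmetric almost complex structures on its symmetric product. The families are parametrized by conformal polygons and are compatible with degeneration of polygons. They take values in a contractible space, are constructed by induction on the number of sides, and may be allowed to depend on the labels of the sides.

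The resulting polygon maps satisfy the $A_\infty$ relations. On homology, the triangle maps are independent of the data, under the continuation isomorphisms. For these foundations see [OS1, §§6, 8], [OS2, §4] and [Se, §9].

**Lemma 4.** *Changing the analytic data changes $(X(\{0,1\}^n),|I|)$ by a zigzag of $E^1$-equivalences.*

*Proof.* First fix $\mathfrak j$, and let $J^0$ and $J^1$ be two choices. Put $\eta(I,0)=\eta(I)$, and let $\eta(I,1)$ be a small generic Hamiltonian translate of $\eta(I)$. This gives sets of curves indexed by $\{0,1\}^{n+1}$.

Use $J^\epsilon$ on polygons all of whose $\eta$-sides have last index $\epsilon$. These two classes of polygons are disjoint and closed under degeneration, so the choice extends inductively to generic data on all polygons.

We claim that the formula of Section 2 defines a differential on this $(n+1)$-cube. By the $A_\infty$ relations, it suffices to show that $f(\Theta\otimes\dots\otimes\Theta)$, summed over all paths between two given vertices at distance $r\ge1$, is zero. We follow [OS2, Lemma 4.5].

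* **$r=1$.** Any two of the sets $\eta$ present a connected sum of copies of $S^1\times S^2$ with the minimal number of generators. So their Floer differential vanishes for any data.
* **$r=2$.** For three increasing vertices, the standard model computation gives $f(\Theta\otimes\Theta)=\Theta$. This holds for any data, since it holds on homology and the differentials vanish. There are exactly two paths, and their contributions cancel.
* **$r\ge3$.** Splicing these triangles gives a polygon class with output $\Theta$ and expected dimension $r-2$. The periodic domains with $n_z=0$ are generated by the thin domains between translates of a curve, which have index zero. An output of lower degree only increases the dimension. So there are no rigid polygons.

This proves the claim. The part of the differential from the face $\epsilon=0$ to the face $\epsilon=1$ is therefore a chain map, filtered by $|I|$. On $E^1$ it is the direct sum of the triangle maps

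$$f(\,\cdot\otimes\Theta)_*:\widehat{HF}(\alpha,\eta(I,0))\longrightarrow\widehat{HF}(\alpha,\eta(I,1)).$$

These are isomorphisms, because $\eta(I,1)$ is a small translate of $\eta(I,0)$ [OS1, §9]. So the complex for $J^0$ is $E^1$-equivalent to the complex for $J^1$ on the translated multi-diagram, and (F5) undoes the translation.

Finally, $\mathfrak j$ is handled as in the last step of the proof of [OS1, Theorem 6.1]. The complex is defined by finitely many transversely cut out counts, which are unchanged by a small perturbation of $(\mathfrak j,J)$. Its $E^1$-equivalence class is thus locally constant in $\mathfrak j$, and the space of allowed $\mathfrak j$ is connected. $\square$

## References

[B] J. A. Baldwin, *On the spectral sequence from Khovanov homology to Heegaard Floer homology*, Int. Math. Res. Not. (2011); arXiv:0809.3293.

[BHL] J. A. Baldwin, M. Hedden and A. Lobb, *On the functoriality of Khovanov–Floer theories*, Adv. Math. 345 (2019); arXiv:1509.04691.

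[GW] J. E. Grigsby and S. M. Wehrli, *On the naturality of the spectral sequence from Khovanov homology to Heegaard Floer homology*, Int. Math. Res. Not. (2010); arXiv:0907.4378.

[K1] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000), 359–426.

[K2] M. Khovanov, *Patterns in knot cohomology, I*, Experiment. Math. 12 (2003), 365–374.

[KM] P. B. Kronheimer and T. S. Mrowka, *Filtrations on instanton homology*, Quantum Topol. 5 (2014); arXiv:1110.1290.

[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004), 1027–1158.

[OS2] P. Ozsváth and Z. Szabó, *On the Heegaard Floer homology of branched double-covers*, Adv. Math. 194 (2005), 1–33.

[R] L. Roberts, *Notes on the Heegaard-Floer link surgery spectral sequence*, arXiv:0808.2817.

[Sa] A. Saltz, *Strong Khovanov–Floer theories and functoriality*, arXiv:1712.08272.

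[Se] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society, 2008.
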